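\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bfm}{\boldsymbol m}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\cV}{\boldsymbol{\mathcal V}}
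\newcommand{\cH}{\boldsymbol{\mathcal H}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\dist}{\mathrm d_h}
\newcommand{\Ph}{\mathrm P_h}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short analysis of CIP for divergence-free FEM]{A short error analysis of Continuous Interior Penalty stabilization for divergence-free finite elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pressure-robust $O(h^{k+\frac12})$ velocity estimate of Barrenechea, Burman, C\'aceres and Guzm\'an for the Oseen equation. The Lie bracket of two divergence-free fields is divergence-free, so the convective derivative of a discrete velocity is solenoidal up to a term of order zero. For Lipschitz convective fields this allows the argument used for scalar transport to be repeated, with no vector potentials and no $C^1$ finite elements. It also shows that the two higher order penalties of the method can be omitted. Convective fields that jump across facets are covered by a separate brief argument.
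\end{abstract}

\maketitle

\noindent AMS class: 65N30; 65N12; 76D07

\section{Introduction}

A common test of a finite element method for convection-dominated flow is whether its $L^2$ error is $O(h^{k+\frac12})$ for smooth solutions and polynomials of degree $k$. The Continuous Interior Penalty (CIP) method \cite{DD76} passes this test for scalar transport \cite{BH04} and for equal order approximations of the Oseen equation \cite{BFH06}. The reason is simple. The error of the $L^2$-projection is orthogonal to the discrete space, and the penalty controls the distance from that space to the convective derivative of a discrete function.

For exactly divergence-free elements the relevant discrete space consists of solenoidal fields, whereas the convective derivative is not solenoidal. This has been regarded as an obstruction to the scalar argument, see \cite[Section~1]{ABBGLM21}. Burman and Linke \cite{BL08} obtained the order $k$ for stabilized Scott--Vogelius elements, and Schroeder and Lube \cite[Section~4.3]{SL17} recorded the missing half order as an open question in the time-dependent setting. The half order was gained in \cite{BBG20} with $H(\dive)$-conforming velocities, and in \cite{ABBGLM21} with $H^1$-conforming ones, by stabilizing the vorticity equation.

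Barrenechea, Burman, C\'aceres and Guzm\'an \cite{BBCG} then reached the same order with facet terms alone, by also penalizing the jumps of the curl of the convective derivative and of the gradient of that curl. The proof of their main result, \cite[Theorem~3.1]{BBCG}, passes to vector potentials, integrates by parts on each element, and splits the outcome repeatedly. Their framework has three hypotheses on a space of discrete potentials, and the last of these is checked, in two dimensions, by building a $C^1$ recovery operator. Garc\'ia-Archilla and Novo \cite{GN23} extended this approach to the Navier--Stokes equations.

The aim of this paper is to show that the scalar argument does apply. If $\bb$ and $\bv$ are divergence-free, then so is their Lie bracket $(\bb\cdot\nabla)\bv-(\bv\cdot\nabla)\bb$. The second term contains no derivative of $\bv$, so the obstruction is of lower order. The only other fact needed is that imposing the divergence constraint does not spoil $L^2$ approximation, and we derive this from the inf-sup condition. The potentials, the hypotheses on them and the recovery operator all drop out. The resulting estimate is stronger than that of \cite{BBCG}, and it holds for the classical CIP method too.

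This argument needs $\bb$ to be Lipschitz. The constants in the proof in \cite{BBCG} also involve $\|\bb\|_{1,\infty,\Omega}$, but the statement there asks only for elementwise smoothness. To cover that statement in full, we treat fields with jumps in one further paragraph, which is a shortened form of the argument of \cite{BBCG}.

\subsection{Outline of the paper}
The notation and the bracket identity close this introduction. Section~\ref{sec:method} describes the spaces and the method. Section~\ref{sec:error} contains the velocity estimate and the deduction of \cite[Theorem~3.1]{BBCG}. The $L^2$ approximation property is proved in Section~\ref{sec:verify}, and Section~\ref{sec:concl} lists some questions left open.

\subsection{Background and preliminary results}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded, connected Lipschitz polytope. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_{m,D}$ and $\|\cdot\|_{m,\infty,D}$ for the norms of $H^m(D)$ and $W^{m,\infty}(D)$. For $d=2$, curls and cross products have their usual planar meanings.

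Let $\mu,\sigma>0$ and $\bff\in L^2(\Omega)^d$, and let $\bb\ne\boldsymbol0$ be a bounded field with $\dive\bb=0$. The Oseen problem is
\begin{equation}\label{oseen}
-\mu\Delta\bu+(\bb\cdot\nabla)\bu+\sigma\bu+\nabla p=\bff,\quad \dive\bu=0\quad\text{in }\Omega,
\qquad \bu=\boldsymbol0\quad\text{on }\partial\Omega .
\end{equation}
Its velocity lies in $\cV:=\{\bv\in H^1_0(\Omega)^d:\dive\bv=0\}$ and satisfies $a(\bu,\bv)=(\bff,\bv)$ for all $\bv\in\cV$, where
\[
a(\bu,\bv):=\sigma(\bu,\bv)+\mu(\nabla\bu,\nabla\bv)+((\bb\cdot\nabla)\bu,\bv).
\]
The last term is skew-symmetric on $H^1_0(\Omega)^d$.

Let $\cH\supset\cV$ be the space of fields in $L^2(\Omega)^d$ whose extension by zero is divergence-free in $\mathbb R^d$. We use the following classical fact (see, e.g., \cite{AK98} for smooth fields): if $\bb\in W^{1,\infty}(\Omega)^d$, then
\begin{equation}\label{bracket}
(\bb\cdot\nabla)\bv-(\bv\cdot\nabla)\bb\in\cH\qquad\forall\,\bv\in\cV .
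\end{equation}
Indeed, the $i$th component of this field is $\sum_j\partial_jA_{ij}$ with $A_{ij}:=v_i\beta_j-\beta_iv_j\in H^1_0(\Omega)$. After extension by zero, its divergence is $\sum_{i,j}\partial_i\partial_jA_{ij}$, which vanishes because $A$ is antisymmetric.

\section{The stabilized finite element method}\label{sec:method}

\subsection{Finite element spaces}
As in the analysis of \cite{BBCG}, let $\{\cT_h\}$ be a shape-regular, quasi-uniform family of triangulations of $\Omega$ with mesh size $h$. Let $\cF$ be the set of facets and $\cF^i$ the set of interior facets. On an interior facet $\jump{\bq}$ is the jump of $\bq$, and $\jump{\bq\times\bn}=\jump{\bq}\times\bn$, where $\bn$ is the unit normal that orients the jump. On a boundary facet $\jump{\bq}$ is the trace. The subscripts $\cF$, $\cF^i$ and $h$ indicate $L^2$ products and norms summed over all facets, interior facets and elements, respectively.

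Let $\bW_h^s\subset H^1_0(\Omega)^d$ be the Lagrange space of degree $s$. The velocity and pressure spaces $\bV_h\subset H^1_0(\Omega)^d$ and $Q_h\subset L^2_0(\Omega)$ satisfy the first three assumptions of \cite{BBCG}:
\begin{itemize}
\item[(A1)] $\dive\bV_h\subset Q_h$;
\item[(A2)] $(\bV_h,Q_h)$ satisfies the inf-sup condition uniformly in $h$;
\item[(A3)] $\bW_h^k\subset\bV_h\subset\bW_h^r$, where $k,r\ge1$.
\end{itemize}
Throughout, $C$ is independent of $h$, $\mu$ and the solution. As in \cite{BBCG}, it may depend on $\sigma$, $\bb$ and the stabilization parameters. We use $h\le\operatorname{diam}\Omega$ without comment. Set
\[
\cV_h:=\bV_h\cap\cV,\qquad \dist(\bg):=\min_{\bw_h\in\cV_h}\|\bg-\bw_h\| .
\]
The following approximation property is proved in Section~\ref{sec:verify}.

\begin{lemma}\label{lem:approx}
Under \textup{(A1)--(A3)}, for all $\bg\in\cH$ and $\by_h\in\bV_h$,
\[
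\dist(\bg)\le C\big(\|\bg-\by_h\|+h\|\dive\by_h\|\big).
\]
\end{lemma}

\subsection{The discrete method}
The method of \cite{BBCG} seeks $(\bu_h,p_h)\in\bV_h\times Q_h$ such that
\begin{equation}\label{method}
(a+S)(\bu_h,\bv_h)-(p_h,\dive\bv_h)=(\bff,\bv_h),\qquad (q_h,\dive\bu_h)=0
\end{equation}
for all $(\bv_h,q_h)\in\bV_h\times Q_h$. Here $S:=\|\bb\|_{0,\infty,\Omega}^{-1}\sum_{j=1}^3\delta_jS_j$ and, with $\cB\bv:=\curl((\bb\cdot\nabla)\bv)$ computed elementwise,
\begin{align*}
S_1(\bw,\bv)&:=h^2\langle\jump{(\bb\cdot\nabla)\bw\times\bn},\jump{(\bb\cdot\nabla)\bv\times\bn}\rangle_{\cF^i},\\
S_2(\bw,\bv)&:=h^4\langle\jump{\cB\bw},\jump{\cB\bv}\rangle_{\cF^i},\\
S_3(\bw,\bv)&:=h^6\langle\jump{\nabla\cB\bw},\jump{\nabla\cB\bv}\rangle_{\cF^i}.
\end{align*}
We fix $\delta_1>0$ and $\delta_2,\delta_3\ge0$. The error is measured in the norm
\[
\tn{\bv}^2:=\sigma\|\bv\|^2+\mu\|\nabla\bv\|^2+S(\bv,\bv)=(a+S)(\bv,\bv).
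\]
The hypotheses of \cite[Theorem~3.1]{BBCG} on the data are
\begin{equation}\label{data}
\begin{gathered}
(\bb\cdot\nabla)\bu\in H^{5/2+\varepsilon}(\Omega)^d\ \text{ for some }\varepsilon>0,\\
\bb|_T\in W^{3,\infty}(T)^d\ \ \forall\,T\in\cT_h,\qquad \bb\cdot\bn=0\ \text{ on }\partial\Omega,
\end{gathered}
\end{equation}
and $C$ may depend on a bound for $\max_T\|\bb\|_{3,\infty,T}$. The first condition gives $S(\bu,\cdot)=0$. By (A1) we have $\bu_h\in\cV_h$, and
\begin{equation}\label{galerkin}
(a+S)(\bu-\bu_h,\bv_h)=0\qquad\forall\,\bv_h\in\cV_h .
\end{equation}

\section{Error estimates}\label{sec:error}

We first recall the tools of the scalar CIP analysis \cite{BH04,BFH06}. Polynomials $q$ of bounded degree satisfy the inverse inequality
\begin{equation}\label{inverse}
\|D^jq\|_{0,\infty,T}\le Ch^{-j-d/2}\|q\|_{0,T}.
\end{equation}
The form $S_j$ has the weight $h^{2j}$ and involves derivatives of order at most $j$, with bounded coefficients. Hence $S_j(\bv_h,\bv_h)\le Ch^{-1}\|\bv_h\|^2$, and
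\begin{equation}\label{inverse2}
\tn{\bv_h}\le Ch^{-1}(h+\mu)^{\frac12}\|\bv_h\|\qquad\forall\,\bv_h\in\bV_h .
\end{equation}

Given a piecewise polynomial field $\bq$ of degree at most $k$, let $E_h\bq\in\bW_h^k$ take the average of the values of $\bq$ at each interior Lagrange node, and the value zero at the boundary nodes. At each node $\bq-E_h\bq$ is a bounded combination of jumps, so that \cite[Section~2]{KP03}
\begin{equation}\label{average}
\|\bq-E_h\bq\|\le Ch^{\frac12}\|\jump{\bq}\|_{\cF}.
\end{equation}

Let $\bar\bb$ be the elementwise mean of $\bb$. For $\bv_h\in\cV_h$ we abbreviate
\[
\bc:=(\bb\cdot\nabla)\bv_h,\qquad \bar\bc:=(\bar\bb\cdot\nabla)\bv_h .
\]
On $\partial\Omega$ we have $\bc=\boldsymbol0$, since $\bb$ is tangential and $\bv_h$ vanishes there. From $|\bb-\bar\bb|\le Ch$ and \eqref{inverse},
\begin{equation}\label{freeze}
\|\bc-\bar\bc\|+h^{\frac12}\|\jump{\bc-\bar\bc}\|_{\cF}\le C\|\bv_h\| .
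\end{equation}

Finally, let $\bw_h\in\cV_h$ and $\be_h:=\bu_h-\bw_h$. By \eqref{galerkin} and skew-symmetry,
\[
\tn{\be_h}^2=(a+S)(\bu-\bw_h,\be_h)\le\tn{\bu-\bw_h}\,\tn{\be_h}-((\bb\cdot\nabla)\be_h,\bu-\bw_h),
\]
and therefore
\begin{equation}\label{energy}
\tn{\bu-\bu_h}\le2\tn{\bu-\bw_h}+\sup_{\boldsymbol0\ne\bv_h\in\cV_h}\frac{|(\bc,\bu-\bw_h)|}{\tn{\bv_h}} .
\end{equation}

\subsection{An error estimate for the velocity}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)} with $r\le k+1$, assume \eqref{data}, and let $\bb\in W^{1,\infty}(\Omega)^d$. Then the velocities of \eqref{oseen} and \eqref{method} satisfy, for every $\by_h\in\bV_h$,
\begin{equation}\label{main}
\tn{\bu-\bu_h}\le2\tn{\bu-\by_h}+C(h+\mu)^{\frac12}\big(h^{-1}\|\bu-\by_h\|+\|\dive\by_h\|\big).
\end{equation}
\end{theorem}

\begin{proof}
We claim that the convective derivative of every $\bv_h\in\cV_h$ is close to $\cV_h$:
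\begin{equation}\label{key}
\dist(\bc)\le Ch^{-\frac12}\tn{\bv_h}.
\end{equation}
Neither $\bb$ nor the tangential derivatives of $\bv_h$ jump across an interior facet. Hence $\jump{\bc}=(\bb\cdot\bn)\jump{\partial_{\bn}\bv_h}$ and $\jump{\partial_{\bn}\bv_h}\cdot\bn=\jump{\dive\bv_h}=0$. Thus $\jump{\bc}$ is tangential and, since $\bc$ vanishes on $\partial\Omega$,
\begin{equation}\label{fulljump}
h^2\|\jump{\bc}\|_{\cF}^2=S_1(\bv_h,\bv_h).
\end{equation}
On each element $\bar\bb$ is constant, so $\bar\bc$ is divergence-free there and has degree at most $r-1\le k$. Put $\bc_h:=E_h\bar\bc\in\bV_h$. Using \eqref{inverse}, then \eqref{average}, and then \eqref{freeze} and \eqref{fulljump}, we get
\[
\|\bar\bc-\bc_h\|+h\|\dive\bc_h\|\le C\|\bar\bc-\bc_h\|\le Ch^{\frac12}\|\jump{\bar\bc}\|_{\cF}\le Ch^{-\frac12}\tn{\bv_h}.
\]
The bracket $\bg:=\bc-(\bv_h\cdot\nabla)\bb$ belongs to $\cH$ by \eqref{bracket}, and $\|\bg-\bc\|+\|\bg-\bar\bc\|\le C\|\bv_h\|$ by \eqref{freeze}. So Lemma~\ref{lem:approx} gives
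\[
\dist(\bc)\le\|\bc-\bg\|+C\big(\|\bg-\bc_h\|+h\|\dive\bc_h\|\big)\le Ch^{-\frac12}\tn{\bv_h},
\]
which is \eqref{key}.

Now let $\bw_h$ be the $L^2$-projection of $\bu$ onto $\cV_h$. By orthogonality, $|(\bc,\bu-\bw_h)|\le\dist(\bc)\,\dist(\bu)$. Hence \eqref{energy}, \eqref{key} and \eqref{inverse2} yield
\begin{align*}
\tn{\bu-\bu_h}&\le2\tn{\bu-\by_h}+2\tn{\by_h-\bw_h}+Ch^{-\frac12}\dist(\bu)\\
&\le2\tn{\bu-\by_h}+Ch^{-1}(h+\mu)^{\frac12}\big(\|\bu-\by_h\|+\dist(\bu)\big).
\end{align*}
Lemma~\ref{lem:approx} with $\bg=\bu$ bounds $\dist(\bu)$, and \eqref{main} follows.
\end{proof}

If moreover $\bu\in H^{k+1}(\Omega)^d$, taking for $\by_h$ the Lagrange interpolant of $\bu$ in $\bW_h^k$ gives
\begin{equation}\label{rate}
\tn{\bu-\bu_h}\le Ch^k\big(h^{\frac12}+\mu^{\frac12}\big)\|\bu\|_{k+1,\Omega}.
\end{equation}
Only the bound $S_j(\bu-\by_h,\bu-\by_h)\le Ch^{2k+1}\|\bu\|_{k+1,\Omega}^2$ needs comment. For $j\le k$ it is the usual interpolation estimate on facets. For $j>k$ the left-hand side equals $S_j(\by_h,\by_h)$, which by \eqref{inverse} is at most $Ch^{2j-1}\sum_T\|\by_h\|_{k,T}^2$, since $\by_h$ has degree $k$.

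\begin{remark}\label{rem:cip}
Let $\delta_2=\delta_3=0$. By \eqref{fulljump}, $\bu_h$ is then the velocity of the classical CIP method, which penalizes the whole jump of the convective derivative. The first two conditions in \eqref{data} were used only for \eqref{inverse2} and for $S(\bu,\cdot)=0$, and in this case they can be replaced by $\bu\in H^2(\Omega)^d$. So classical CIP satisfies \eqref{rate} for all Lipschitz divergence-free $\bb$ with $\bb\cdot\bn=0$ on $\partial\Omega$.
\end{remark}

\subsection{The estimate in terms of the potential}\label{sec:potential}
Let $\bZ$ be the space of $H^1$ functions $\bz$, scalar for $d=2$ and vector-valued for $d=3$, with $\curl\bz\in H^1_0(\Omega)^d$. Besides (A1)--(A3), the following is assumed in \cite{BBCG}:
\begin{itemize}
\item[(A4)] $\cV_h=\curl\bZ_h$ for a finite element space $\bZ_h\subset\bZ$;
\item[(A5)] the $L^2$-projection $\Ph$ onto $\bZ_h$ approximates with optimal order;
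\item[(A6)] every piecewise polynomial $\bq$ of degree at most $r-2$ (scalar if $d=2$) satisfies
\[
\inf_{\bfm_h\in\bZ_h}h^{\frac32}\|\bq-\bfm_h\|\le C\big(h^2\|\jump{\bq}\|_{\cF^i}+h^3\|\jump{\nabla\bq}\|_{\cF^i}\big).
\]
\end{itemize}
We shall not use (A5). The main theorem of \cite{BBCG} is expressed in the norm
\[
\|\bz\|_\star^2:=\tn{\curl\bz}^2+(h+\mu)\sum_{s=0}^4h^{2s-4}\|D^s\bz\|_h^2 .
\]

\begin{theorem}[{\cite[Theorem~3.1]{BBCG}}]\label{thm:bbcg}
Assume \textup{(A1)--(A6)} and \eqref{data}, let $\delta_1,\delta_2,\delta_3>0$, and let $\bz\in\bZ$ satisfy $\curl\bz=\bu$. Then
\begin{equation}\label{star}
\tn{\bu-\bu_h}\le C\|\bz-\Ph\bz\|_\star .
\end{equation}
\end{theorem}

\begin{proof}
Put $\bzeta:=\bz-\Ph\bz$ and $\by_h:=\curl\Ph\bz\in\cV_h$, so that $\bu-\by_h=\curl\bzeta$.

\emph{Lipschitz fields.} The right-hand side of \eqref{main} is at most $C\|\bzeta\|_\star$: only the first term of the norm and the term $s=1$ are needed. The condition $r\le k+1$ holds because the hypotheses force $r\le2$. Indeed, if $r\ge3$, then (A6) places $x_1$ (for $d=2$) or $(0,0,x_1)$ (for $d=3$) in $\bZ_h\subset\bZ$, although its curl does not vanish on $\partial\Omega$.

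\emph{Fields with jumps.} Here we follow \cite{BBCG} in using the orthogonality of $\bzeta$ to $\bZ_h$, but we freeze $\bb$ before integrating by parts. By \eqref{energy} with $\bw_h=\by_h$, it suffices to show $|(\bc,\curl\bzeta)|\le C\tn{\bv_h}\,\|\bzeta\|_\star$, and by \eqref{freeze} we may replace $\bc$ by $\bar\bc$. Let
\[
J(\bq):=h\|\jump{\bq\times\bn}\|_{\cF}+h^2\|\jump{\curl\bq}\|_{\cF^i}+h^3\|\jump{\nabla\curl\bq}\|_{\cF^i}.
\]
Since $\bc$ vanishes on $\partial\Omega$, we have $J(\bc)\le C\tn{\bv_h}$. Leibniz's rule and \eqref{inverse} give $|D^j(\bc-\bar\bc)|\le Ch^{-j-d/2}\|\bv_h\|_{0,T}$ on $T$ for $j\le2$. Hence $J(\bc-\bar\bc)\le Ch^{\frac12}\|\bv_h\|$, and so $J(\bar\bc)\le C\tn{\bv_h}$. Green's formula, (A6) applied to $\curl\bar\bc$, and the trace inequality $\|\bzeta\|_{\cF}\le C(h^{-\frac12}\|\bzeta\|+h^{\frac12}\|D\bzeta\|)$ now give
\begin{align*}
|(\bar\bc,\curl\bzeta)|&\le\|\jump{\bar\bc\times\bn}\|_{\cF}\|\bzeta\|_{\cF}+\inf_{\bfm_h\in\bZ_h}\|\curl\bar\bc-\bfm_h\|_h\|\bzeta\|\\
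&\le CJ(\bar\bc)\big(h^{-\frac32}\|\bzeta\|+h^{-\frac12}\|D\bzeta\|\big)\le C\tn{\bv_h}\,\|\bzeta\|_\star .\qedhere
\end{align*}
\end{proof}

\begin{remark}
The second part of this proof uses neither the presence of jumps nor the bound $r\le2$. With \eqref{freeze} and \eqref{energy} it is therefore a complete proof of Theorem~\ref{thm:bbcg} on its own. It does, however, leave (A6) to be verified, and we have seen that (A4) and (A6) cannot both hold when $r\ge3$. (The Clough--Tocher space in \cite[Section~4]{BBCG} carries no boundary condition, so it is not a subspace of $\bZ$.) Theorem~\ref{thm:main} avoids this issue. For Lipschitz $\bb$ and $r\le k+1$ it gives \eqref{star} without (A5) and (A6), and \eqref{rate} without (A4)--(A6), for every $k$.
\end{remark}

\section{Verifying the approximation property for inf-sup stable pairs}\label{sec:verify}

It remains to prove Lemma~\ref{lem:approx}. Bounds of this kind are closely related to $L^2$ estimates for Fortin operators, for which see \cite{GSS13,MSW12,EGNST25}. We give a direct proof that needs no local construction and no elliptic regularity.

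We use a standard way of smoothing solenoidal fields, taken from \cite{EG16} (see also \cite{CW08}). There is $t_0\in(0,1]$, depending only on $\Omega$, with the following property. For $0<t\le t_0$ and $\bg\in\cH$ there is $\bphi\in\cV\cap H^2(\Omega)^d$ such that, with $C$ independent of $t$,
\begin{equation}\label{smooth}
\|\bg-\bphi\|+t^2\|\bphi\|_{2,\Omega}\le C\big(\|\bg-\bv\|+t\|\nabla\bv\|\big)\qquad\forall\,\bv\in H^1_0(\Omega)^d .
\end{equation}
Here is the construction. Extend $\bg$ and $\bv$ by zero, and let $\bw$ be the convolution of $\bg$ with a standard mollifier of radius $t$. Then $\dive\bw=0$. The usual mollifier estimates, applied to $\bg-\bv$ and to $\bv$, show that
\[
\|\bg-\bw\|+t\|\bw\|_{1,\mathbb R^d}+t^2\|\bw\|_{2,\mathbb R^d}\le C\big(\|\bg-\bv\|+t\|\nabla\bv\|\big).
\]
Since $\Omega$ is Lipschitz, there is $\bj\in C_c^\infty(\mathbb R^d)^d$ such that, for small $t$, the map $\Phi_t:=\mathrm{id}+t\bj$ sends $\partial\Omega$ to points at distance at least $t$ from $\Omega$ \cite[Section~2.2]{EG16}. The Piola transform $\bphi:=\det(D\Phi_t)(D\Phi_t)^{-1}\,\bw\circ\Phi_t$ is then divergence-free and vanishes on $\partial\Omega$. For $t_0$ small, the maps $\Phi_s$, $0\le s\le t_0$, are diffeomorphisms with uniform bounds, so $\|\bphi\|_{2,\Omega}\le C\|\bw\|_{2,\mathbb R^d}$. Also $D\Phi_t=I+O(t)$ and $\bw\circ\Phi_t-\bw=\int_0^t(D\bw\circ\Phi_s)\bj\,ds$, so $\|\bphi-\bw\|\le Ct\|\bw\|_{1,\mathbb R^d}$. This proves \eqref{smooth}.

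\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Fix $h$ and $t>0$, and let $M$ be the least constant such that
\[
\dist(\bg)\le MR,\qquad R:=\|\bg-\by_h\|+t\|\dive\by_h\|,
\]
for all $\bg\in\cH$ and $\by_h\in\bV_h$. Given such a pair, (A1) and (A2) provide $\bx_h\in\bV_h$ with $\dive\bx_h=\dive\by_h$ and $\|\bx_h\|_{1,\Omega}\le C\|\dive\by_h\|$. Since $\by_h-\bx_h\in\cV_h$, the field $\tilde\bg:=\bg-\by_h+\bx_h$ lies in $\cH$, and
\begin{equation}\label{crude}
\dist(\bg)=\dist(\tilde\bg)\le\|\bg-\by_h\|+C\|\dive\by_h\| .
\end{equation}
In particular $M$ is finite.

Let $h\le t\le t_0$. By \eqref{smooth}, applied to $\tilde\bg$ with $\bv=\bx_h$, there is $\bphi\in\cV$ with $\|\tilde\bg-\bphi\|+t^2\|\bphi\|_{2,\Omega}\le CR$. Apply the definition of $M$ to $\bphi$ and its Lagrange interpolant $\bphi_h\in\bW_h^1\subset\bV_h$:
\[
\dist(\bphi)\le M\big(\|\bphi-\bphi_h\|+t\|\dive(\bphi-\bphi_h)\|\big)\le CMth\|\bphi\|_{2,\Omega}\le CM\frac ht\,R .
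\]
Since $\dist(\bg)\le\|\tilde\bg-\bphi\|+\dist(\bphi)$, we conclude that
\[
M\le C_0\Big(1+M\frac ht\Big),
\]
with $C_0\ge1$ independent of $h$ and $t$. If $2C_0h\le t_0$, the choice $t=2C_0h$ gives $M\le2C_0$, which proves the lemma. Otherwise $h>t_0/(2C_0)$, and the lemma follows from \eqref{crude}.
\end{proof}

For the Scott--Vogelius pair, (A1) and (A3) hold by definition, with $r=k$. On barycentric refinements (A2) holds for all $k\ge d$ \cite{GN18}. Theorem~\ref{thm:main} and \eqref{rate} thus apply to these elements in two and three dimensions, with nothing further to check.

\section{Conclusions and outlook}\label{sec:concl}
For a Lipschitz convective field, the first penalty already controls the distance from the convective derivative to the discrete divergence-free space. This is \eqref{key}, and it reduces the $O(h^{k+\frac12})$ estimate to the argument for scalar transport. In this setting it also answers two questions raised in \cite{BBCG}, on the case $d=3$ and, for $\delta_2=\delta_3=0$, on the regularity required of the convective term. Some points remain.
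\begin{itemize}
\item In \cite[Section~5]{BBCG} the choice $\delta_2=\delta_3=0$ is reported to give only second order in a smooth test, and to leave oscillations near a layer. Both tests have $\bb\cdot\bn\ne0$ and nonzero boundary data, so they lie outside Remark~\ref{rem:cip}. We have not repeated them, and we make no claim about the usefulness of $S_2$ and $S_3$ near layers.
\item Lemma~\ref{lem:approx} and \eqref{inverse2} use quasi-uniformity. Graded meshes would call for weighted versions.
\item For the Navier--Stokes equations the convective field is itself discrete, and its Lipschitz constant, which enters \eqref{key}, would have to be controlled.
\end{itemize}

\end{document}
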